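# Powers of the Euler product and commutative subalgebras beyond the dual Coxeter number

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kostant proved that, for $k\le h^\vee$, the $k$th coefficient of the $\dim\mathfrak g$ power of the Euler product is $(-1)^k$ times the dimension of the subspace of $\wedge^k\mathfrak g$ spanned by the abelian subalgebras of the simple Lie algebra $\mathfrak g$. We show that in large rank this identity holds with exponentially small relative error for all $k\le a\dim\mathfrak g$ if and only if $a<c_*=0.0770\ldots$. The threshold is the same in all four classical series and is determined by Halphen's one-ninth constant. Below it we find the sign and exponential order of the error. Just above it the two sides differ by a factor exponential in $\dim\mathfrak g$.

## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex simple Lie algebra of dimension $d$ and dual Coxeter number $h^\vee$. Write
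$$\prod_{n\ge1}(1-x^n)^d=\sum_{k\ge0}b_kx^k .$$
Each $k$-dimensional abelian subalgebra $\mathfrak a$ gives a line $\wedge^k\mathfrak a\subset\wedge^k\mathfrak g$. Let $C_k$ be the span of these lines. Let $H_{n,k}$ be the part of $z$-degree $-k$ in the $n$th homology of $\mathfrak u^-=z^{-1}\mathfrak g[z^{-1}]$. The main result of [Ko] (Theorems 0.10–0.12 there) is the following.

**Theorem 0.1** (Kostant). *For every $k$ one has $H_{k,k}\cong C_k$. If $k\le h^\vee$, then $H_{n,k}=0$ for $n\ne k$, and*
$$(-1)^kb_k=\dim C_k.\tag{0.1}$$

For all $k$, Kostant also identifies $\dim C_k$ with the dimension of a Casimir eigenspace in $\wedge^k\mathfrak g$, and with that of the degree $k$ part of $\wedge\mathfrak g$ modulo the ideal generated by the coboundaries of $\mathfrak g$. Our results apply equally to these numbers.

Later work has extended the non-vanishing that follows from (0.1). Han [H, Theorem 1.6] showed that the $k$th coefficient of the $s$th power of the Euler product has sign $(-1)^k$ for large real $s$, of order $k^2$. Heim and Neuhauser [H-N] showed that it is nonzero for $|s|>9.7226(k-1)$, so that $(-1)^kb_k>0$ for $k\le0.1028\,d$. These results do not involve $C_k$, and we know of no earlier extension of (0.1) itself past $h^\vee$. That range is short: $h^\vee$ has order $\sqrt d$, while in the classical series $C_k\neq0$ up to about $d/4$.

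**0.2.** Put $\sigma_1(n)=\sum_{l\mid n}l$ and
$$P(x)=\prod_{n\ge1}(1-(-x)^n),\qquad c(x)=\frac{xP'(x)}{P(x)}=\sum_{n\ge1}(-1)^{n-1}\sigma_1(n)x^n .$$
Let $x_*=0.1076539\ldots$ be the unique solution in $(0,1)$ of
$$\sum_{n\ge1}\frac{nx^n}{1-(-x)^n}=\frac18,\tag{0.2}$$
whose left side is increasing. This is Halphen's constant, known from the rational approximation of $e^{-x}$ [G-R]. Put
$$c_*=c(x_*)=0.077005\ldots$$
Our main theorem (proved in §§4.3–4.4) extends the range of Theorem 0.1 from order $\sqrt d$ to order $d$, with the optimal constant.

**Theorem 0.2.** *For $a>0$ the following are equivalent.*

1. *$a<c_*$.*
2. *There is $\delta>0$ such that, for every $\mathfrak g$ with $h^\vee$ sufficiently large and every $k\le ad$,*
$$\sum_{n<k}\dim H_{n,k}\le e^{-\delta h^\vee}\dim C_k .$$
3. *There is $\delta>0$ such that, for every $\mathfrak g$ with $h^\vee$ sufficiently large and every $k\le ad$,*
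$$|\dim C_k-(-1)^kb_k|\le e^{-\delta h^\vee}\dim C_k .$$

**0.3.** The error can be evaluated. For $0<x\le x_*$ put $t=-\log x$ and
$$y(w)=\frac12\coth\frac w2-2\sum_{n\ge1}\frac{(-x)^n}{1-(-x)^n}\sinh nw\qquad(|\mathrm{Re}\,w|<t),\tag{0.3}$$
$$\gamma(x)=2\int_0^t\max(1-y(w),0)\,dw,\qquad R(x)=e^{-\gamma(x)}/x .$$
We shall see that $\gamma>0$ on $(0,x_*)$, that $\gamma(x_*)=0$, and that $R$ is continuous on $[0,x_*]$ with $R(0)=27$.

**Theorem 0.3** (see §4.4). *Let $a<c_*$. As $h^\vee\to\infty$, uniformly for $h^\vee<k\le ad$,*
$$\dim C_k-(-1)^kb_k=(1+o(1))\dim H_{k-1,k}=|b_{k-h^\vee-1}|\,(R(x)+o(1))^{h^\vee}>0,\tag{0.4}$$
*where $x\in(0,x_*)$ solves $c(x)=k/d$. Thus, for large $h^\vee$ and $k\le ad$, one has $(-1)^kb_k\le\dim C_k$, with equality exactly when $k\le h^\vee$. If $k/d\to c(x)$ for a fixed $x\in(0,x_*)$, then*
$$1-\frac{(-1)^kb_k}{\dim C_k}=e^{-(\gamma(x)+o(1))h^\vee}.\tag{0.5}$$

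Past the threshold the two sides of (0.1) separate. The next theorem covers the rest of the range in which [H-N] guarantees the sign.

**Theorem 0.4** (see §4.5). *Let $c_*<a\le0.105$. There is $\delta>0$ such that, if $h^\vee\to\infty$ and $k/d\to a$, then eventually $|b_k|\le e^{-\delta d}\dim C_k$.*

**Remark 0.5.** These are large rank statements, so they add nothing for the five exceptional algebras. We do not determine the limit of $(-1)^kb_k/\dim C_k$ when $k/d\to c_*$.

**0.4.** We regard the highest weights in Kostant's formula as particle configurations with logarithmic repulsion, one particle in each residue class. Several ingredients have precedents.

- Coordinates for these weights occur in [M], [H] and [C-M-P], and the large rank limit of Macdonald's identity is studied in [Z].
- The energy method is that of Logan–Shepp and Vershik–Kerov for Plancherel measure. Estimating an extreme particle by moving it is standard for log-gases.
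- The function $y$ is the curve governing the limit shape of the hook length measure of Nekrasov and Okounkov [N-O]; see also [K-K-N]. Grekov and Nekrasov [G-N] compute that shape for imaginary mass, whereas our case corresponds to real mass and negative nome.
- In $\mathcal N=2^*$ gauge theory, Russo and Zarembo [R-Z] found a collision of cuts at coupling $\lambda_c\approx35.425$. This is the same critical point, since $e^{-8\pi^2/\lambda_c}=x_*$.

None of these results is assumed below.

## 1. Alcoves and densities on the line

**1.1.** We use the Killing form, so long roots have squared length $1/h^\vee$. Let $\psi$ be the highest root, $\rho$ half the sum of the positive roots, and $W$ the Weyl group. Let $\mathcal O$ be the orbit of $2\rho$ under the group generated by $W$ and the translations by coroots. No root takes an integral value on $\mathcal O$. For $p\in\mathcal O$ put
$$\dim(p)=\prod_{\varphi>0}\frac{|\varphi(p)|}{\varphi(2\rho)},\qquad \mathrm{Cas}(p)=\tfrac14(p,p)-(\rho,\rho).\tag{1.1}$$
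Both are $W$-invariant. For dominant $p$ they are the dimension and Casimir eigenvalue of the irreducible module of highest weight $p/2-\rho$. For dominant $p$ also put
$$j(p)=\sum_{\varphi>0}\binom{\lfloor\varphi(p)\rfloor}2 .$$
Write $\beta_k=(-1)^kb_k$. We quote the following from [Ko, Theorems 0.2, 0.4–0.6, (1.6) and (3.40)].

**Theorem 1.1** (Garland, Kostant).

1. *$\dim H_{k-j,k}$ is the sum of $\dim(p)$ over the dominant $p\in\mathcal O$ with $\mathrm{Cas}(p)=k$ and $j(p)=j$. Moreover $\beta_k=\sum_{j\ge0}(-1)^j\dim H_{k-j,k}$.*
2. *The dominant $p$ with $j(p)=0$, equivalently $\psi(p)<2$, are the points $2\rho+2\sum\varphi$, where $\varphi$ runs over the roots of an abelian ideal $\mathfrak a$ of the Borel subalgebra. For such $p$ one has $\mathrm{Cas}(p)=\dim\mathfrak a$.*

For a long root $\varphi$, (1.1) gives
$$\mathrm{Cas}(p)-\mathrm{Cas}(p-\varphi^\vee)=h^\vee(\varphi(p)-1).\tag{1.2}$$

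**1.2.** From now on $\mathfrak g$ is classical, and $p=(p_1,\dots,p_n)$ in the usual coordinates. The table defines an integer $m$ and, for dominant $p$, a pair $(u,v)$ with $\psi(p)=u+v$.

| type | $m$ | $h^\vee$ | $m\cdot2\rho$ | $(u,v)$ |
|---|---|---|---|---|
| A | $n$ | $m$ | $(\frac{n-1}2,\dots,-\frac{n-1}2)$ | $(p_1,-p_n)$ |
| B | $2n-1$ | $m$ | $(n-\frac12,\dots,\frac12)$ | $(p_1,p_2)$ |
| C | $2n+2$ | $m/2$ | $(n,\dots,1)$ | $(p_1,p_1)$ |
| D | $2n-2$ | $m$ | $(n-1,\dots,0)$ | $(p_1,p_2)$ |

In type A, $d=m^2-1$, and $\mathcal O$ consists of the permutations of the points $2\rho+z$ with $z\in\mathbb Z^n$ and $\sum z_i=0$. In the other types $d=m^2/2+O(m)$, and $\mathcal O$ consists of the signed permutations of all $2\rho+z$, $z\in\mathbb Z^n$. There is no parity condition in types B and D, because the first coordinate of $2\rho$ is $1/2$ and in type D the last is $0$. In all types
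$$\mathrm{Cas}(p)=\frac m2\sum p_i^2-\frac d{24}.\tag{1.3}$$

Let $Y(p)$ be the multiset of the $p_i$ in type A, and of the $\pm p_i$ otherwise. It lies in a coset of $\frac1m\mathbb Z$. It meets each class of that coset modulo $1$ exactly once, except possibly the classes of $0$ and $1/2$, which may be doubled or missing.

Delete one point from each doubled class, and adjoin $0$ and $1/2$ in type C. Let $\mu_p$ be the indicator function of the union of the intervals of length $1/m$ centered at the resulting $m$ points.

**1.3.** Call $\nu\ge0$ *admissible* if it has finite second moment and $\sum_{l\in\mathbb Z}\nu(s+l)=1$ almost everywhere. Then $\nu\le1$ and $\int\nu=1$. Each $\mu_p$ is admissible, as is the indicator $\nu_0$ of $[-\frac12,\frac12]$. Put
$$\mathcal E(\nu)=\frac12\iint\log|s-s'|\,\nu(s)\nu(s')\,ds\,ds'+\frac34,\qquad Q(\nu)=\frac12\int s^2\nu-\frac1{24}.$$
Both vanish at $\nu_0$. Since
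$$Q(\nu)=\frac12\int\big(s^2-\mathrm{dist}(s,\mathbb Z)^2\big)\nu\ge\int\big(|s|-\tfrac12\big)_+\,\nu,$$
we have
$$Q(\nu)\to0\ \Longrightarrow\ \nu\to\nu_0\text{ in }L^1\text{ and }L^2.\tag{1.4}$$
Finally put $K(s)=\log|s/(s-1)|$, and note that $K\in L^2(\mathbb R)$.

**Lemma 1.2.** *There are $e^{O(m)}$ dominant $p\in\mathcal O$ with $\mathrm{Cas}(p)\le d$. For these,*
$$\log\dim(p)=d\,\mathcal E(\mu_p)+O(m\log m),\qquad \mathrm{Cas}(p)\ge d\,Q(\mu_p)-O(m).\tag{1.5}$$
*The last relation is an equality up to $O(m)$ if all $|p_i|\le2$. Moreover, with $p'=p-\psi^\vee$,*
$$\log\frac{\dim(p)}{\dim(p')}=h^\vee\int\big(K(u-s)+K(v+s)\big)\mu_p(s)\,ds+O(\log m).\tag{1.6}$$

**Proof.** By (1.3), $\sum p_i^2=O(m)$. The number of $z\in\mathbb Z^n$ with $\sum z_i^2\le Am$ is at most $e^{Am}(\sum_le^{-l^2})^n$, which gives the count. The statements on $\mathrm{Cas}$ also follow from (1.3), since deleting a point only lowers the sum of squares.

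The values $|\varphi(p)|$ lie between $1/2m$ and $O(\sqrt m)$. Hence, up to $O(m)$ terms of size $O(\log m)$, the sum $\sum_{\varphi>0}\log|\varphi(p)|$ is $\frac12$ (type A) or $\frac14$ (other types) of the sum of $\log|s-s'|$ over ordered pairs of distinct centers. For centers at distance $l/m$, averaging over the two intervals changes the logarithm by $O(l^{-2})$. So the sum equals
$$\frac d2\iint\log|s-s'|\,\mu_p(s)\mu_p(s')\,ds\,ds'+O(m\log m).$$
Subtracting the same formula for $2\rho$ gives (1.5).

Now compare the factors of (1.1) at $p$ and $p'$. Up to a bounded number of terms of size $O(\log m)$, the left side of (1.6) is
$$\frac{h^\vee}m\sum_{s\in Y(p)}\big(K(u-s)+K(v+s)\big),$$
with the singular terms omitted. The arguments of $K$ lie in $\frac1m\mathbb Z$. The total variation of $K$ outside the intervals of length $1/m$ centered at $0$ and $1$ is $O(\log m)$, and those two intervals contribute $O(\log m)$ to $m\int|K|$. This gives (1.6). QED

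**Lemma 1.3.** *Let $\nu$ be even, admissible and supported in $[-1,1]$, with $Q(\nu)<1/4$. If $m\to\infty$ and $k/d\to Q(\nu)$, then $\liminf d^{-1}\log\dim C_k\ge\mathcal E(\nu)$.*

**Proof.** The indicator $\chi$ of $\{\frac12<|s|<1\}$ is admissible, and $Q(\chi)=1/4$. Put $\nu'=(1-\eta)\nu+\eta\chi$ for small $\eta>0$.

Among the coordinates $r\in(0,\frac12)$ of $2\rho$ select a subset of asymptotic density $\nu'(r-1)$. Replace each selected $r$ by $r-1$, and in type A also replace $-r$ by $1-r$. Let $p\in\mathcal O$ be the dominant conjugate of the result. All its coordinates lie in $(-1,1)$, so $p$ corresponds to an abelian ideal. Also $\mu_p\to\nu'$ weakly, so $k\le\mathrm{Cas}(p)\le k+\eta d$ for large $m$.

Removing a root of minimal height from an abelian ideal leaves an abelian ideal, and moves the coordinates by a total of at most $2/m$. After at most $\eta d$ removals we reach a point $\tilde p$ with $j(\tilde p)=0$ and $\mathrm{Cas}(\tilde p)=k$. The transport distance from $\mu_{\tilde p}$ to $\nu$ is $O(\eta)+o(1)$.

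Now $\dim C_k\ge\dim(\tilde p)$, and $\mathcal E$ is weakly continuous on densities bounded by $1$ and supported in $[-3,3]$. Apply (1.5) and let $\eta\to0$. QED

## 2. The Euler product on the negative axis

**2.1.** By definition $P(x)^d=\sum\beta_kx^k$.

**Lemma 2.1.** *The function $c$ is strictly increasing on $[0,\frac15]$, and*
$$|\beta_k|x^k\le P(x)^d\qquad(0<x\le\tfrac15).\tag{2.1}$$
*There is an absolute constant $A$ such that, if $d$ is large, $x\le x_*$ and $c(x)=\max(k,1)/d$, then*
$$\beta_kx^k\ge \frac{P(x)^d}{A\sqrt{k+1}}.\tag{2.2}$$

**Proof.** By the pentagonal number theorem, $P(x)=1+x-x^2-x^5-\cdots$, with all coefficients in $\{0,\pm1\}$. Expand $|P|^2$ and use $1-\cos l\theta\le l^2(1-\cos\theta)$. For $x\le1/5$ this gives
$$P(x)^2-|P(xe^{i\theta})|^2\ge2x(1-\cos\theta)\Big(1-4x-x^2-\sum_{l\ge5}\frac{l^2x^{l-1}}{1-x}\Big)\ge\frac x6(1-\cos\theta).$$
Cauchy's inequality gives (2.1). The terms of order $\theta^2$ show that $c'$ has a positive lower bound, so $c(x)$ and $xc'(x)$ are both comparable to $x$.

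For $k\ge1$ and $c(x)=k/d$ write
$$\frac{\beta_kx^k}{P(x)^d}=\frac1{2\pi}\int_{-\pi}^\pi\Big(\frac{P(xe^{i\theta})}{P(x)}\Big)^de^{-ik\theta}\,d\theta .$$
The integrand is bounded by $e^{-A'k\theta^2}$ for an absolute $A'>0$, and it equals $\exp(-\frac12dxc'(x)\theta^2+O(k|\theta|^3))$. So the right side is asymptotic to $(2\pi dxc'(x))^{-1/2}$, uniformly as $k\to\infty$.

For bounded $k$, (2.2) follows from $\beta_k\sim d^k/k!$ and $x\sim\max(k,1)/d$. QED

**2.2.** Let $0<x\le x_*$, $\tau=t+i\pi$ and $\Lambda=\mathbb Z\tau+2\pi i\mathbb Z$. Expansion in geometric series shows that (0.3) continues meromorphically as
$$y(w)=\lim_{N\to\infty}\frac12\sum_{|l|\le N}\coth\frac{w-l\tau}2.\tag{2.3}$$
This function is odd and real on $\mathbb R$, with simple poles of residue $1$ on $\Lambda$. It satisfies
$$y(w+2\pi i)=y(w),\qquad y(w+\tau)=y(w)+1,\qquad y(t-i\pi-w)=1-y(w).\tag{2.4}$$
In particular $y(-i\pi)=0$ and $y(t)=1$. The derivative $y'$ is an even elliptic function of order two. From (0.3),
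$$y(w)=\frac1w+\Big(\frac1{12}+2c(x)\Big)w+O(w^3),\qquad y'(t)=y'(i\pi)=\frac14-2\sum_{n\ge1}\frac{nx^n}{1-(-x)^n}.\tag{2.5}$$
By (0.2), $y'(t)>0$ for $x<x_*$ and $y'(t)=0$ for $x=x_*$.

**Lemma 2.2.** *If $r>0$ and $x_*e^r\le1/5$, then $c(x_*e^r)+c(x_*e^{-r})<2c_*$.*

**Proof.** Let $\vartheta=x\,d/dx$, and let $E_2=1+24c$, $E_4$, $E_6$ be the Eisenstein series at $q=-x$. By (2.5), $y'=E_2/12-\wp$, where $\wp$ is the Weierstrass function of $\Lambda$. It satisfies
$$\wp'^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216}.$$
At $x=x_*$ and the half period $w=t$ we have $\wp'=0$ and $\wp=E_2/12$. Hence $E_2^3-3E_2E_4+2E_6=0$ there. By Ramanujan's differential equations this expression is $72\,\vartheta^2E_2$. Thus $\vartheta^2c(x_*)=0$.

In the series for $\vartheta^4c$, the terms with odd $n\ge5$ total less than $1000x^4$ when $x\le1/5$. Hence
$$\vartheta^4c(x)\le x(1-48x+324x^2-792x^3).$$
The cubic is decreasing, and it is negative at $x=0.05$. Also $x_*e^{-r}\ge5x_*^2>0.05$. So $c(x_*e^r)+c(x_*e^{-r})-2c_*$ vanishes to fourth order at $r=0$ and has negative fourth derivative on the stated range. QED

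## 3. The equilibrium density

**3.1.** Let $0<x\le x_*$. Since $y'\to-\infty$ at $0$ and $y'(t)\ge0$, the zeros of $y'$ are $\pm w_0+\Lambda$ for some $w_0\in(0,t]$. Thus $y$ decreases on $(0,w_0]$ and increases on $[w_0,t]$. Put $\omega=\omega(x)=y(w_0)$. Then $\omega<1$ for $x<x_*$, and $\omega(x_*)=1$. Let
$$\mathcal R=\{0<\mathrm{Re}\,w<t,\ -\pi<\mathrm{Im}\,w<0\},$$
and let $\Pi$ be the open first quadrant.

**Lemma 3.1.** *One has $\mathrm{Im}\,y'<0$ on $\mathcal R$ and $\omega>1/2$. The function $y$ maps $\mathcal R$ conformally onto $\Pi\cup(1-\omega,\omega)\cup(1-\Pi)$.*

**Proof.** Since $y'$ is even of order two, $y'(w)=y'(\bar w)$ only if $w\pm\bar w\in\Lambda$. This never happens in $\mathcal R$, and $y'\sim-w^{-2}$ near $0$ fixes the sign of $\mathrm{Im}\,y'$. Integrating $y'$ along segments shows that $y$ is injective on $\mathcal R$, and that $y(\mathcal R)$ misses $y(\partial\mathcal R)$. So $y(\mathcal R)$ is a component of the complement of $y(\partial\mathcal R)$.

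The top side maps onto $[\omega,\infty]$. On the left side $y$ is purely imaginary with no interior critical point, so this side maps onto $i[0,\infty]$. By (2.4) the other two sides map onto $[-\infty,1-\omega]$ and $1-i[0,\infty]$.

The set $y(\mathcal R)$ contains large points of $\Pi$ and is stable under $s\mapsto1-s$. Being connected, it must cross the real axis, so $\omega>1/2$. This identifies the component. QED

Let $G$ be the inverse map, restricted to $\Pi$. It extends continuously to $\overline\Pi$, and then to the closed upper half-plane by $G(-\bar s)=-\overline{G(s)}$. By the sign of $y'$ on $(0,t)$, and by (2.4), its values for $s\ge0$ are as follows.

- For $s\ge\omega$, $G(s)$ is the solution of $y(w)=s$ in $(0,w_0]$.
- For $1-\omega<s<\omega$, one has $G(s)\in\mathcal R$ and $G(s)+G(1-s)=t-i\pi$.
- For $0\le s\le1-\omega$, $G(s)=t-i\pi-w$, where $w$ is the solution of $y(w)=1-s$ in $[w_0,t]$.

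Define $\nu_x(s)=-\mathrm{Im}\,G(s)/\pi$ for real $s$. It is even, continuous, positive on $(-\omega,\omega)$ and zero elsewhere. Also $\nu_x(s)+\nu_x(1-s)=1$ on $[0,1]$. So $\nu_x$ is admissible.

Inverting (2.5) gives $G(s)=s^{-1}+(\frac1{12}+2c(x))s^{-3}+\cdots$ at infinity. Therefore
$$G(s)=\int\frac{\nu_x(r)\,dr}{s-r}\quad(\mathrm{Im}\,s>0),\qquad Q(\nu_x)=c(x).\tag{3.1}$$
On $(1-\omega,\omega)$ we have $\mathrm{Im}\,G'=\mathrm{Im}(1/y')>0$, so $\nu_x$ decreases there. Hence
$$0\le\nu_x\le\nu_x(\tfrac12)=\tfrac12\quad\text{on }[\tfrac12,1].\tag{3.2}$$

**Proposition 3.2.** *For $\frac12<s<1$, $\nu_x(s)$ is a continuous nondecreasing function of $x\in(0,x_*]$. The map $x\mapsto\nu_x$ is continuous from $[0,x_*]$ to $L^2$.*

**Proof.** Where $\nu_x(s)>0$, it is smooth in $x$ by the implicit function theorem. Suppose $x_l\to x$ and $\nu_{x_l}(s)$ stays away from $0$. By (3.2), a limit of the points $G_{x_l}(s)$ lies off the horizontal sides of $\mathcal R$. It also lies off the open vertical sides, where $y$ is not real. So $\nu_x(s)>0$. This proves continuity in $x$. Continuity in $L^2$ follows by bounded convergence, and at $x=0$ from (1.4) and (3.1).

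For monotonicity let $x<x_*$ and $s<\omega$. Then $\partial_tG(s)=J(G(s))$, where $J=-\partial_ty/y'$. The function $J$ is odd and $2\pi i$-periodic, and differentiating (2.4) in $t$ gives $J(w+\tau)=J(w)+1$. Its only possible poles are simple ones at $\pm w_0+\Lambda$, all with the same residue $\kappa$.

So $J(w)-\kappa\big(y(w-w_0)+y(w+w_0)\big)$ is entire with elliptic derivative. Being also odd and $2\pi i$-periodic, it vanishes. Comparing increments under $\tau$ gives $\kappa=1/2$, that is,
$$J(w)=\tfrac12\big(y(w-w_0)+y(w+w_0)\big).$$

Write $G(s)=r_0-i\theta$, so that $0<\theta<\pi/2$, and put $I(r)=\mathrm{Im}\,y(r-i\theta)$. This function is even and $2t$-periodic, and it decreases on $[0,t]$ by Lemma 3.1. By (2.3) and (2.4),
$$I(r)+I(t-r)=\sum_{l\in\mathbb Z}\mathrm{Im}\coth(r-i\theta-lt)>0,\tag{3.3}$$
because every term is positive. Thus $I(t/2)>0=I(r_0)$, so $r_0>t/2$. Letting $s\to\omega$ gives $w_0\ge t/2$.

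Consequently $0\le2t-r_0-w_0\le t-|r_0-w_0|$, and
$$2\,\mathrm{Im}\,J(G(s))=I(|r_0-w_0|)+I(2t-r_0-w_0)>0$$
by (3.3). So $\partial_t\nu_x(s)<0$ wherever $\nu_x(s)>0$, and $x=e^{-t}$ decreases with $t$. QED

**3.2.** Put $L_x=K*\nu_x$ and
$$U(s)=\int\log|s-r|\,\nu_x(r)\,dr-\frac{ts^2}2,\qquad D_x(s)=U(s)-U(s-1)=L_x(s)-t\big(s-\tfrac12\big).$$

**Proposition 3.3.** *The function $D_x$ is nonincreasing. It vanishes on $[1-\omega,\omega]$, is strictly decreasing on $[\omega,\infty)$, and is strictly concave on $[\omega,2-\omega]$. Moreover $2D_x(1)=-\gamma(x)$.*

**Proof.** As $U$ is even, $D_x(1-s)=-D_x(s)$. Let $g=\mathrm{Re}\,G$ on $\mathbb R$, an odd function. By (3.1),
$$D_x'(s)=g(s)+g(1-s)-t .$$
Now use the list of values of $G$. The derivative vanishes on $[1-\omega,\omega]$. It is strictly decreasing on $[\omega,2-\omega]$, since $g$ decreases on $[\omega,\infty)$ and increases on $[\omega-1,1-\omega]$. For $s>1$ it is negative, since $g(s)<t$ and $g(1-s)\le0$.

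For $\omega\le s\le1$, $-D_x'(s)$ is the distance between the two solutions of $y(w)=s$ in $(0,t]$. So $-D_x(1)$ is the area of $\{(w,s):0<w<t,\ y(w)<s<1\}$, which is $\gamma(x)/2$. QED

It follows that $\gamma>0$ on $(0,x_*)$, $\gamma(x_*)=0$, and $R(x)=e^{2L_x(1)}$. Since $K\in L^2$, the $L_x$ are uniformly bounded, and by Proposition 3.2 they are continuous in $x\in[0,x_*]$ in the uniform norm. For $x=0$ we compute
$$L_0(\tfrac12)=0,\qquad L_0'(s)=\log\big((s-\tfrac12)^{-2}-1\big)\quad(\tfrac12<s<\tfrac32).$$
So $L_0$ is strictly concave on $[\frac12,\frac32]$, and $R(0)=e^{2L_0(1)}=27$.

**3.3.** For a difference $f$ of two admissible functions put
$$\|f\|^2=-\iint\log|s-s'|\,f(s)f(s')\,ds\,ds'=\int_0^\infty|\hat f(\xi)|^2\frac{d\xi}\xi .$$

**Proposition 3.4.** *For $0<x\le x_*$ and admissible $\nu$,*
$$\mathcal E(\nu)-tQ(\nu)\le\log P(x)-\tfrac12\|\nu-\nu_x\|^2.\tag{3.4}$$
*Equality holds for $\nu=\nu_x$. If $x=x_*$, it holds for every admissible $\nu$ supported in $[-1,1]$.*

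**Proof.** Put $\Phi(t)=\mathcal E(\nu_x)-tc(x)$. Expanding the quadratic form gives
$$\mathcal E(\nu)-tQ(\nu)=\Phi(t)+\int U(\nu-\nu_x)-\tfrac12\|\nu-\nu_x\|^2 .$$
By Proposition 3.3 and evenness, $U$ agrees on $[-\omega,\omega]$ with the periodic function $\overline U(s)=\max_{l\in\mathbb Z}U(s+l)$. Admissibility then gives
$$\int U\nu\le\int\overline U\nu=\int_0^1\overline U=\int U\nu_x,$$
with equality if $\nu$ is supported in $[-\omega,\omega]$.

It remains to identify $\Phi$. We have shown that $\Phi(t)=\max_\nu(\mathcal E(\nu)-tQ(\nu))$. So $\Phi$ is convex with the continuous subgradient $-c(x)$, and therefore $\Phi'(t)=\frac d{dt}\log P(e^{-t})$. Both $\Phi(t)$ and $\log P(e^{-t})$ tend to $0$ as $t\to\infty$, the first by (1.4). Hence they are equal. QED

## 4. The main results

**4.1.** In §§4.1–4.2 we consider a sequence of triples $(\mathfrak g,k,x)$, with $\mathfrak g$ of a fixed classical type and $0<x<x_*$, such that
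$$m\to\infty,\qquad x\to x_\infty\in[0,x_*),\qquad k/d\to c(x_\infty).\tag{4.1}$$
All assertions concern sufficiently late terms. The letter $\eta$ denotes a positive constant that may decrease from line to line.

Write $B=P(x)^d$, $\gamma=\gamma(x)$ and $\omega=\omega(x_\infty)$, where $\omega(0)=\frac12$. Fix $\epsilon>0$ with $1-\epsilon>\omega$. Let $\mathcal P$ be the set of dominant $p\in\mathcal O$ with $\mathrm{Cas}(p)\le k$. Put
$$\mathrm{wt}(p)=\dim(p)\,x^{\mathrm{Cas}(p)},\qquad Z(X)=\sum_{p\in X}\mathrm{wt}(p)\quad(X\subset\mathcal P).$$

If $x_\infty>0$, call $p\in\mathcal P$ *good* when $\|\mu_p-\nu_x\|\le m^{-1/5}$, and *bad* otherwise. If $x_\infty=0$, call every $p\in\mathcal P$ good. By Lemma 1.2 and (3.4),
$$Z(\text{bad points})\le e^{-m^{3/2}}B.\tag{4.2}$$

**Lemma 4.1.** *Put $\Psi(u,v)=D_x(u)+D_x(v)$, so that $\Psi(1,1)=-\gamma$. Uniformly for good $p$, and with $p'=p-\psi^\vee$,*
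$$\mathrm{wt}(p)=\mathrm{wt}(p')\,e^{(\Psi(u,v)+o(1))h^\vee}.\tag{4.3}$$
*Furthermore:*

1. *If $\max(u,v)>1-\epsilon$, then $u+v>1$ and $\Psi(u,v)\le-\eta$.*
2. *If $u+v>2$, then $\Psi(u,v)\le-\gamma+o(1)$.*
3. *If $u+v>2$ and $\max(|u-1|,|v-1|)\ge\epsilon$, then $\Psi(u,v)\le-\gamma-\eta$.*

**Proof.** For good $p$, $\hat\mu_p\to\hat\nu_{x_\infty}$ in $L^2$ on bounded sets. When $x_\infty>0$ this follows from the definition and Proposition 3.2. When $x_\infty=0$ it follows from (1.5) and (1.4).

Admissible functions have $L^2$ norm at most $1$, and $K\in L^2$. So Plancherel's theorem and the Cauchy–Schwarz inequality show that $K*\mu_p-L_x\to0$ uniformly. The same holds with $\mu_p$ reflected, since $\nu_x$ is even. Now (4.3) follows from (1.2) and (1.6).

Also $\mu_p\to\nu_{x_\infty}$ weakly, and the limit is positive on $(-\omega,\omega)$. Hence $u,v\ge\omega-o(1)$. As $\Psi$ is nonincreasing in each variable, in proving (1)–(3) we may assume $u,v\le3$. Passing to a subsequence, we may assume $(u,v)$ converges. Its limit has both coordinates at least $\omega$.

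Suppose $x_\infty>0$ and put $D=D_{x_\infty}$. Then (1) holds because $D(1-\epsilon)<0=D(\omega)$. In (2) and (3), lower the limit point to a point of $[\omega,2-\omega]^2$ with coordinate sum $2$. By Proposition 3.3 the limit of $\Psi$ is at most $2D(1)$, with equality only if the original limit point is $(1,1)$.

Suppose $x_\infty=0$, so that $t\to\infty$. Then
$$\Psi(u,v)=L_0(u)+L_0(v)-t(u+v-1)+o(1),$$
which gives (1). In (2) and (3), $\Psi(u,v)-\Psi(1,1)\to-\infty$ if the limit of $u+v$ exceeds $2$. If that limit equals $2$, use the strict concavity of $L_0$. QED

**4.2.** Define three subsets of $\mathcal P$:
$$\mathcal F=\{\max_i|p_i|>1-\epsilon\},\qquad\mathcal N_1=\{j(p)\ge1\},\qquad\mathcal N_2=\{j(p)\ge2\}.$$
Then $\mathcal N_2\subset\mathcal N_1\subset\mathcal F$.

**Proposition 4.2.** *One has*
$$Z(\mathcal F)\le e^{-\eta h^\vee}B,\qquad Z(\mathcal N_1)\le e^{-(\gamma-o(1))h^\vee}B,\qquad Z(\mathcal N_2)\le e^{-(\gamma+\eta)h^\vee}B .$$

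**Proof.** Send a good $p\in\mathcal F$ to the dominant conjugate of $p'$. By (1.2) and Lemma 4.1(1) the image lies in $\mathcal P$. The map is at most $d$-to-one, since $p$ is conjugate to its image plus a coroot. Hence
$$Z(\mathcal F)\le d\,e^{-\eta h^\vee}Z(\mathcal P)+e^{-m^{3/2}}B .$$
On the other hand, Theorem 1.1 and (2.1) give
$$Z(\mathcal P)-2Z(\mathcal N_1)\le\sum_{l\le k}\beta_lx^l\le(k+1)B .$$
Together these give $Z(\mathcal P)\le3(k+1)B$, and then the first estimate.

The second estimate follows in the same way from Lemma 4.1(2). Bad points are negligible here and below, because $\gamma$ is bounded whenever bad points can occur.

For the third estimate, Lemma 4.1(3) disposes of the good points with $\max(|u-1|,|v-1|)\ge\epsilon$. For the other good $p\in\mathcal N_2$, all $|p_i|<1+\epsilon$ and $\psi(p)<3$. So some positive root $\varphi\ne\psi$ has $\varphi(p)>2$.

Every coordinate occurring in $\varphi$ has absolute value greater than $1-\epsilon$. One of these coordinates does not occur in $\psi$: the only possible exceptions are $p_1-p_2$, $p_1$ and $p_2$ in types B and D, and their values are less than $2$. Hence the image of $p$ lies in $\mathcal F$. These points therefore contribute at most $d\,e^{-(\gamma-o(1))h^\vee}Z(\mathcal F)$, and the first estimate finishes the proof. QED

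**Proposition 4.3.** *Suppose $k'=k-h^\vee-1\ge0$ and $c(x)=\max(k',1)/d$. Then*
$$x^k\dim H_{k-1,k}\ge e^{-(\gamma+o(1))h^\vee}B .$$

**Proof.** By (2.2), the points of $\mathcal P$ with $\mathrm{Cas}=k'$ have total weight at least $B/(A\sqrt{k'+1})$. By (4.2) and Proposition 4.2, at least half of this weight comes from good points $\tilde p\notin\mathcal F$.

For such $\tilde p$, every element of $Y(2\rho)$ of absolute value less than $\epsilon$ belongs to $Y(\tilde p)$, since its other integer translates have absolute value greater than $1-\epsilon$. So there is a long root $\varphi$ with $\varphi(\tilde p)=1/h^\vee$ that involves only coordinates of size $O(1/m)$. In type A take the difference of two adjacent coordinates near $0$. In types B and D take $p_{n-1}-p_n$, and in type C take $2p_n$.

Let $p$ be the dominant conjugate of $\tilde p+\varphi^\vee$. By (1.2), $\mathrm{Cas}(p)=k$. At $\tilde p+\varphi^\vee$ the root $\varphi$ takes the value $2+1/h^\vee$, and all roots other than $\pm\varphi$ have absolute value less than $2$. Hence $j(p)=1$, and $p-\psi^\vee$ is conjugate to $\tilde p$. In particular $\tilde p\mapsto p$ is injective.

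The densities $\mu_p$ and $\mu_{\tilde p}$ differ on a set of measure $O(1/m)$, so the proof of (4.3) applies to $p$. Here $u,v=1+O(1/m)$ and $t=O(\log m)$. Thus $\mathrm{wt}(p)=\mathrm{wt}(\tilde p)\,e^{-(\gamma+o(1))h^\vee}$. Sum over $\tilde p$. QED

**4.3. Proof of (1)⇒(2)⇒(3) in Theorem 0.2.** Put $N_k=\sum_{n<k}\dim H_{n,k}$. By Theorems 0.1 and 1.1, $|\dim C_k-\beta_k|\le N_k$. So (2) implies (3).

Suppose $a<c_*$ and (2) fails. Then there is a sequence of pairs $(\mathfrak g,k)$ with $h^\vee\to\infty$, $k\le ad$ and $N_k>e^{-o(h^\vee)}\dim C_k$. By Theorem 0.1, $k>h^\vee$. Define $x$ by $c(x)=k/d$, and pass to a subsequence of fixed classical type satisfying (4.1). Proposition 4.2 and (2.2) give
$$N_kx^k\le Z(\mathcal F)\le A\sqrt{k+1}\,e^{-\eta h^\vee}\beta_kx^k .$$
Since $\beta_k\le\dim C_k+N_k$, this is a contradiction. QED

**4.4. Proof of Theorem 0.3, and of (3)⇒(1) in Theorem 0.2.** Put $k'=k-h^\vee-1$ and define $x$ by $c(x)=\max(k',1)/d$. This changes the $x$ of (0.4) by $o(1)$, which is harmless because $R$ is continuous. It suffices to treat sequences satisfying (4.1).

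Lemma 2.1 gives $\beta_{k'}>0$ and $B=\beta_{k'}x^{k'}e^{o(h^\vee)}$. Propositions 4.2 and 4.3 give
$$x^k\dim H_{k-1,k}=e^{-(\gamma+o(1))h^\vee}B,\qquad x^k\sum_{j\ge2}\dim H_{k-j,k}\le e^{-(\gamma+\eta)h^\vee}B .$$
By Theorem 1.1,
$$\dim C_k-\beta_k=\dim H_{k-1,k}-\dim H_{k-2,k}+\cdots,$$
and the first term dominates. Finally $x^{k'-k}e^{-\gamma h^\vee}=R(x)^{h^\vee}/x$, with $1\le1/x=O(d)$. This proves (0.4).

Now let $x_\infty>0$, and define $\tilde x$ by $c(\tilde x)=k/d$. Applying (2.1) and (2.2) at both $x$ and $\tilde x$ gives
$$\beta_kx^k\le e^{o(h^\vee)}\beta_{k'}x^{k'},\qquad\beta_{k'}\tilde x^{k'}\le e^{o(h^\vee)}\beta_k\tilde x^k .$$
Hence $\beta_{k'}/\beta_k=(x_\infty+o(1))^{h^\vee}$. Since $\beta_k\sim\dim C_k$ by §4.3, (0.5) follows from (0.4).

Lastly let $a\ge c_*$ and $\delta>0$. Choose $x<x_*$ with $\gamma(x)<\delta$, and take $k=\lfloor c(x)d\rfloor$. Then (0.5) contradicts the inequality in Theorem 0.2(3). QED

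**4.5. Proof of Theorem 0.4.** We obtain a large component of $C_k$ by reflecting a subcritical density in the critical one. Put $t_*=-\log x_*$ and define $r>0$ by
$$c(x_1)=2c_*-a,\qquad x_1=x_*e^{-r}.$$
Since $2c_*-a>0.049>c(0.058)$, we have $x_1>0.058$. Hence $x_2=x_*e^r=x_*^2/x_1<1/5$. Put
$$\nu=2\nu_{x_*}-\nu_{x_1}.$$

By (3.2) and Proposition 3.2, $0\le\nu_{x_1}\le\nu_{x_*}\le\frac12$ on $(\frac12,1)$. So $0\le\nu\le1$ there. Also $\nu$ is even, is supported in $[-1,1]$, and satisfies $\nu(s)+\nu(1-s)=1$ on $[0,1]$. Thus $\nu$ is admissible, and $Q(\nu)=a$.

Now $\nu-\nu_{x_*}=-(\nu_{x_1}-\nu_{x_*})$. The equality case of (3.4) at $x_*$ therefore gives
$$\mathcal E(\nu)-t_*a=\mathcal E(\nu_{x_1})-t_*(2c_*-a).$$
The equality case at $x_1$ gives $\mathcal E(\nu_{x_1})=\log P(x_1)+(t_*+r)(2c_*-a)$. So by Lemma 1.3,
$$\liminf d^{-1}\log\dim C_k\ge\log P(x_1)+r(2c_*-a)+t_*a .$$
On the other hand, (2.1) at $x_2$ gives
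$$\limsup d^{-1}\log|b_k|\le\log P(x_2)+(t_*-r)a .$$
The first bound exceeds the second by
$$2rc_*-\log\frac{P(x_2)}{P(x_1)}=\int_0^r\big(2c_*-c(x_*e^s)-c(x_*e^{-s})\big)\,ds,$$
which is positive by Lemma 2.2. QED

## References

[C-M-P] P. Cellini, P. Möseneder Frajria and P. Papi, The $\widehat W$-orbit of $\rho$, Kostant's formula for powers of the Euler function and affine Weyl groups as permutations of $\mathbb Z$, *J. Pure Appl. Algebra* **208** (2007).

[G-N] A. Grekov and N. Nekrasov, Elliptic analogue of Vershik–Kerov limit shape, arXiv:2403.07168.

[G-R] A. A. Gonchar and E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, *Math. USSR-Sb.* **62** (1989).

[H] G.-N. Han, The Nekrasov–Okounkov hook length formula: refinement, elementary proof, extension and applications, *Ann. Inst. Fourier* **60** (2010); arXiv:0805.1398.

[H-N] B. Heim and M. Neuhauser, Estimate for the largest zeros of the D'Arcais polynomials, *Res. Math. Sci.* **11** (2024); see also arXiv:2509.06123.

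[K-K-N] V. Kazakov, I. Kostov and N. Nekrasov, D-particles, matrix integrals and KP hierarchy, arXiv:hep-th/9810035.

[Ko] B. Kostant, Powers of the Euler product and commutative subalgebras of a complex simple Lie algebra, *Invent. Math.* **158** (2004), 181–226.

[M] I. G. Macdonald, Affine root systems and Dedekind's $\eta$-function, *Invent. Math.* **15** (1972), 91–143.

[N-O] N. Nekrasov and A. Okounkov, Seiberg–Witten theory and random partitions, arXiv:hep-th/0306238.

[R-Z] J. G. Russo and K. Zarembo, Massive $\mathcal N=2$ gauge theories at large $N$, arXiv:1309.1004.

[Z] S. Zelditch, Macdonald's identities and the large $N$ limit of $YM_2$ on the cylinder, arXiv:hep-th/0305218.
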